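\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\om}{{\bs{\omega}}}
\newcommand{\pol}[1]{\mathsf{#1}}
\newcommand{\simplex}{\pol{\Delta}}
\newcommand{\Asso}{\pol{Asso}}
\newcommand{\dotprod}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\conv}{conv}

\title[Pivot polytopes of products of simplices and the inverse slope map]{Pivot polytopes of products of simplices \\ and the inverse slope map}
\author{Claude}
\date{Autonomous unpublished manuscript}

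\begin{document}

\begin{abstract}
We invert the slope map of a simplex in closed form, and deduce a short proof of the theorem of Pilaud and Poullot that the pivot fan of a product of simplices is piecewise linearly isomorphic to the normal fan of a shuffle of associahedra.
\end{abstract}

\maketitle

\section{Introduction}

The simplex algorithm maximizes a direction~$\bs c$ over a polytope~$\pol P$ by walking along improving edges, and a pivot rule tells it which edge to take.
Given a weight~$\om$, the max-slope pivot rule of A.~Black, J.~De Loera, N.~L\"utjeharms and R.~Sanyal~\cite{BDLLS} takes the edge that gains the most in~$\om$ per unit gained in~$\bs c$.
The edges selected at the different vertices form an arborescence, and the arborescences of the generic weights label the vertices of the pivot polytope of~$(\pol P, \bs c)$.

V.~Pilaud and R.~Sanyal conjectured (see~\cite[Conj.~1.1]{PP}) that when~$\pol P$ is a product of simplices, the pivot polytope has the face lattice of a shuffle of associahedra, in the sense of F.~Chapoton and V.~Pilaud~\cite{CP}.
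The cube, which gives the permutahedron, was treated in~\cite{BDLLS}.
Using colliding particles, A.~Black, N.~L\"utjeharms and R.~Sanyal~\cite{BLS} showed that one simplex gives the associahedron, and that two simplices give the constrainahedron of~\cite{BP}.
The general case was settled by V.~Pilaud and G.~Poullot~\cite{Poullot, PP}.
They introduced the slope map, which lists the slopes of the selected edges, and proved the following two statements, the first being the one-factor case of the second.

\begin{theorem}[{\cite[Thm.~1.2]{PP}}]
\label{thm:simplex}
Let~$\simplex \subset \R^m$ be an $m$-dimensional simplex and let~$\bs c \in \R^m$ be generic.
Then the slope map~$\theta$ is a piecewise linear isomorphism between the normal fans of the pivot polytope of~$(\simplex, \bs c)$ and of the associahedron~$\Asso(m)$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.3]{PP}}]
\label{thm:product}
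Let~$\simplex_s \subset \R^{m_s}$ be an $m_s$-dimensional simplex for each~$s \in [t]$, and let~$\bs c \in \R^{m_1 + \dots + m_t}$ be generic.
Then the product slope map~$\Theta$ is a piecewise linear isomorphism between the normal fans of the pivot polytope of~$(\simplex_1 \times \dots \times \simplex_t, \bs c)$ and of the shuffle~$\Asso(m_1) \star \dots \star \Asso(m_t)$.
\end{theorem}

The proof in~\cite{PP} starts from the description of the target fans by congruences on permutations.
It reads the arborescence of a generic weight on the permutation that sorts its slopes, and matches arborescences with congruence classes by an induction on adjacent transpositions, with one case analysis for simplices and another for products.
Surjectivity comes last, by showing that the images of the maximal cones fit together into a complete fan.

In this note, we replace these steps by a formula for the inverse of the slope map, which to our knowledge is new.
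In suitable linear coordinates~$w_1, \dots, w_m$, the unique weight with slopes~$x_1, \dots, x_m$ is given by
\[
w_i = \sum_{k=i}^m \gamma_k \min(x_i, \dots, x_k),
\]
where the~$\gamma_k$ are positive constants.
Up to sign, these minima are the support functions of the Minkowski summands of the associahedron.
So the normal fan of the associahedron consists of the domains of linearity of~$\theta^{-1}$, just as the normal fan of the pivot polytope consists of those of~$\theta$.
This gives Theorem~\ref{thm:simplex}.
For Theorem~\ref{thm:product}, it only remains to notice that both fans are further cut by the same comparisons between slopes of different factors.
The argument needs no permutations, congruences or trees, and uses nothing about the two polytopes except their expressions as Minkowski sums.

Section~\ref{sec:pivot} contains the definition of the pivot polytope and two standard facts on fans.
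We invert the slope map and derive Theorem~\ref{thm:simplex} in Section~\ref{sec:simplex}, and we pass to products in Section~\ref{sec:product}.

\section{Pivot fan and support functions}
\label{sec:pivot}

The \defn{support function} of a polytope~$\pol Q \subset \R^m$ is~$h_{\pol Q}(\bs x) := \max_{\bs q} \dotprod{\bs x}{\bs q}$, where~$\bs q$ ranges over the vertices of~$\pol Q$.
It is additive under Minkowski sums.
The \defn{normal fan} of~$\pol Q$ consists of the maximal cones~$\{\bs x \mid h_{\pol Q}(\bs x) = \dotprod{\bs x}{\bs q}\}$, one for each vertex~$\bs q$, and of their faces.

Let~$\pol P \subset \R^m$ be a polytope and let~$\bs c \in \R^m$ be \defn{generic}, that is, orthogonal to no edge of~$\pol P$.
We write~$\bs u \to \bs v$ when~$\bs u \bs v$ is an edge of~$\pol P$ with~$\dotprod{\bs c}{\bs v - \bs u} > 0$.
The only vertex with no outgoing edge is the maximizer~$\bs v_{\max}$ of~$\bs c$.

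\begin{definition}[{\cite[Sect.~3.1]{BDLLS}}]
The \defn{pivot polytope} of~$(\pol P, \bs c)$ is the Minkowski sum
\[
\sum_{\bs u \ne \bs v_{\max}} \conv \Big\{ \frac{\bs v - \bs u}{\dotprod{\bs c}{\bs v - \bs u}} \;\Big|\; \bs u \to \bs v \Big\},
\]
and the \defn{pivot fan} is its normal fan.
The support function of the summand of the vertex~$\bs u$ sends a weight~$\om \in \R^m$ to the \defn{maximal slope}
\[
\tau^\om(\bs u) := \max_{\bs u \to \bs v} \frac{\dotprod{\om}{\bs v - \bs u}}{\dotprod{\bs c}{\bs v - \bs u}}.
\]
\end{definition}

Two generic weights select the same vertex of the sum exactly when they select the same vertex of each summand, that is, the same arborescence.
So this is also the pivot fan of~\cite[Sect.~2]{PP}.

We call \defn{solid cone} a full dimensional polyhedral cone, and we say that a map is \defn{linear on~$C$} if it agrees on~$C$ with a linear map.
The first fact is a form of the classical description of the normal fan of a Minkowski sum, see~\cite[Prop.~7.12]{Ziegler}.

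\begin{lemma}
\label{lem:linear}
Let~$C$ be a solid cone, and let each of~$f_1, \dots, f_p$ be a maximum of finitely many linear forms.
Then~$f_1 + \dots + f_p$ is linear on~$C$ if and only if each~$f_i$ agrees on~$C$ with one of its forms.
In particular, $C$ lies in a cone of the normal fan of~$\pol Q_1 + \dots + \pol Q_p$ if and only if each~$h_{\pol Q_i}$ is linear on~$C$.
\end{lemma}

\begin{proof}
Assume that the sum is linear on~$C$.
Fix an interior point of~$C$, and let~$\ell_i$ be a form attaining the maximum~$f_i$ at this point.
On~$C$, the function~$\sum_i (f_i - \ell_i)$ is linear, nonnegative, and zero at an interior point.
It thus vanishes on~$C$, and so do its nonnegative terms.
The converse is clear.
The case~$p = 1$ shows that~$C$ lies in a cone of the normal fan of~$\pol Q$ if and only if~$h_{\pol Q}$ is linear on~$C$, and the last claim follows from~$h_{\pol Q_1 + \dots + \pol Q_p} = \sum_i h_{\pol Q_i}$.
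\end{proof}

A \defn{piecewise linear isomorphism} between two complete fans~$\mathcal F$ and~$\mathcal G$ of~$\R^m$ is a homeomorphism of~$\R^m$ which is linear on each cone of~$\mathcal F$ and induces a bijection from the cones of~$\mathcal F$ to those of~$\mathcal G$.

\begin{lemma}
\label{lem:bijection}
Let~$\Phi : \R^m \to \R^m$ be a bijection.
\begin{enumerate}
\item[(i)] If~$\Phi$ is linear on a solid cone~$C$, then~$\Phi(C)$ is a solid cone on which~$\Phi^{-1}$ is linear.
\item[(ii)] Let~$\mathcal F$ and~$\mathcal G$ be complete fans. If~$\Phi$ sends each maximal cone of~$\mathcal F$ linearly into a cone of~$\mathcal G$, and~$\Phi^{-1}$ sends each maximal cone of~$\mathcal G$ linearly into a cone of~$\mathcal F$, then~$\Phi$ is a piecewise linear isomorphism between~$\mathcal F$ and~$\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), a linear endomorphism which is injective on a solid cone is invertible.
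For~(ii), take a maximal cone~$C$ of~$\mathcal F$, and then maximal cones~$D$ of~$\mathcal G$ and~$C'$ of~$\mathcal F$ with~$C \subseteq \Phi^{-1}(D) \subseteq C'$.
Then~$C = C'$, so that~$\Phi(C) = D$, and~$\Phi$ sends the faces of~$C$ to those of~$D$ by linearity.
The same holds for~$\Phi^{-1}$.
Both maps are continuous, being linear on finitely many closed cones that cover~$\R^m$.
\end{proof}

\section{Pivot fan of a simplex}
\label{sec:simplex}

We fix an $m$-dimensional simplex~$\simplex \subset \R^m$ and a generic~$\bs c \in \R^m$.
Our goal is to find the summands of the associahedron in the inverse of the slope map of~$(\simplex, \bs c)$.

\subsection{Associahedron}

We use Loday's associahedron~\cite{Loday}, written as a Minkowski sum as in~\cite{Postnikov}, with the sign convention of~\cite{PP}.
For~$\bs x \in \R^m$ and~$1 \le i \le k \le m$, we set
\[
\mu_{i,k}(\bs x) := \min(x_i, \dots, x_k).
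\]

\begin{definition}
The \defn{associahedron} is~$\Asso(m) := \sum_{1 \le i < k \le m} \conv\{-\bs e_i, \dots, -\bs e_k\}$.
The support functions of its summands are the functions~$-\mu_{i,k}$ for~$i < k$.
\end{definition}

\subsection{Slope map and its inverse}

Let~$\bs u_1, \dots, \bs u_{m+1}$ be the vertices of~$\simplex$, numbered so that~$\gamma_k := \dotprod{\bs c}{\bs u_{k+1} - \bs u_k}$ is positive for all~$k \in [m]$.
For a weight~$\om \in \R^m$, we set~$w_i := \dotprod{\om}{\bs u_{m+1} - \bs u_i}$.
Then~$w_{m+1} = 0$, and~$(w_1, \dots, w_m)$ is a system of linear coordinates for~$\om$ because~$\simplex$ is a full dimensional simplex.

\begin{definition}[\cite{PP}]
The \defn{slope map}~$\theta : \R^m \to \R^m$ has coordinates
\begin{equation}
\label{eq:slope}
\theta(\om)_i := \tau^\om(\bs u_i) = \max_{i < j \le m+1} \frac{w_i - w_j}{\gamma_i + \dots + \gamma_{j-1}}
\qquad \text{for } i \in [m].
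\end{equation}
\end{definition}

\begin{proposition}
\label{prop:inverse}
The slope map is a bijection.
For any~$\bs x \in \R^m$, the weight~$\theta^{-1}(\bs x)$ is given by
\begin{equation}
\label{eq:inverse}
w_i = \sum_{k=i}^m \gamma_k \, \mu_{i,k}(\bs x)
\qquad \text{for } i \in [m].
\end{equation}
\end{proposition}

\begin{proof}
The right hand side of~\eqref{eq:slope} only involves~$w_i, \dots, w_m$, and is strictly increasing in~$w_i$.
Hence~$\theta(\om)$ determines~$w_m, w_{m-1}, \dots, w_1$ one after the other, and~$\theta$ is injective.

Now fix~$\bs x \in \R^m$, write~$\mu_{i,k}$ for~$\mu_{i,k}(\bs x)$, and define~$\om$ by~\eqref{eq:inverse}.
For~$1 \le i < j \le m+1$,
\[
w_i - w_j
= \sum_{k=i}^{j-1} \gamma_k \underbrace{\mu_{i,k}}_{\le\, x_i} + \sum_{k=j}^m \gamma_k \underbrace{(\mu_{i,k} - \mu_{j,k})}_{\le\, 0}
\le (\gamma_i + \dots + \gamma_{j-1}) \, x_i.
\]
Take for~$j$ the first index after~$i$ with~$x_j < x_i$, or~$j = m+1$ if there is none.
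Then~$\mu_{i,k} = x_i$ for~$i \le k < j$ and~$\mu_{i,k} = \mu_{j,k}$ for~$j \le k \le m$, so that equality holds.
The maximum in~\eqref{eq:slope} is therefore~$x_i$, which shows that~$\theta(\om) = \bs x$.
\end{proof}

\begin{remark}
Here is a way to guess~\eqref{eq:inverse}.
The equation~$\theta(\om) = \bs x$ can be rewritten as
\[
w_i = \min_{j > i} \big( (\gamma_i + \dots + \gamma_{j-1}) \, x_i + w_j \big),
\]
which is the lot sizing recursion of H.~Wagner and T.~Whitin~\cite{WW} without setup or holding costs.
One needs~$\gamma_k$ units of a good on day~$k$, the unit price on that day is~$x_k$, and~$w_i$ is the least cost of the days~$i, \dots, m$ starting with no stock.
Formula~\eqref{eq:inverse} says to buy each unit on the cheapest day available.
For generic weights, the optimal index~$j$ in our proof is the one found in~\cite[Lem.~3.6]{PP}.
Explicit weights for the facets of the pivot polytope of a simplex appear in~\cite[Sect.~4]{BLS}.
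\end{remark}

\subsection{Pivot fan of a simplex}

The first theorem now comes from comparing~\eqref{eq:slope} with~\eqref{eq:inverse}.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let~$C$ and~$D$ be solid cones.
Since all~$\gamma_k$ are positive, Lemma~\ref{lem:linear} applies to each sum~$-w_i = \sum_{k \ge i} \gamma_k (-\mu_{i,k})$.
Thus~$\theta^{-1}$ is linear on~$D$ if and only if all~$\mu_{i,k}$ are, and this is automatic for~$i = k$.
By the last claim of Lemma~\ref{lem:linear}, we get
\begin{align*}
C \text{ lies in a cone of the pivot fan} & \iff \theta \text{ is linear on } C, \\
D \text{ lies in a cone of the normal fan of } \Asso(m) & \iff \theta^{-1} \text{ is linear on } D.
\end{align*}
By Lemma~\ref{lem:bijection}\,(i), each of~$\theta$ and~$\theta^{-1}$ therefore sends the maximal cones of one fan linearly into cones of the other, and Lemma~\ref{lem:bijection}\,(ii) concludes.
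\end{proof}

\section{Pivot fan of a product of simplices}
\label{sec:product}

We now fix full dimensional simplices~$\simplex_s \subset \R^{m_s}$ for~$s \in [t]$, and put~$m := m_1 + \dots + m_t$.
We split a vector~$\bs x \in \R^m$ into \defn{blocks}~$\bs x_s = (x_{s,1}, \dots, x_{s,m_s}) \in \R^{m_s}$, so that coordinates are indexed by the pairs~$a = (s,i)$ with~$s \in [t]$ and~$i \in [m_s]$.
We also fix a direction~$\bs c$ generic for~$\simplex_1 \times \dots \times \simplex_t$, which means that each block~$\bs c_s$ is generic for~$\simplex_s$.

\subsection{Shuffle of associahedra}

The shuffle adds to the Cartesian product one segment for each comparison between coordinates of different blocks.

\begin{definition}[\cite{CP}]
The \defn{shuffle of associahedra} is
\[
\Asso(m_1) \star \dots \star \Asso(m_t) := \big( \Asso(m_1) \times \dots \times \Asso(m_t) \big) + \sum_{\{a,b\}} [\bs e_a, \bs e_b],
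\]
where~$\{a,b\}$ ranges over the pairs of indices in different blocks.
It is thus a Minkowski sum of polytopes whose support functions are the~$-\mu_{i,k}(\bs x_s)$ for~$s \in [t]$ and~$1 \le i < k \le m_s$, and the~$\max(x_a, x_b)$ for~$a, b$ in different blocks.
\end{definition}

\begin{definition}
A solid cone~$D \subseteq \R^m$ is \defn{sorted} if~$\max(x_a, x_b)$ is linear on~$D$ for all~$a,b$ in different blocks.
By Lemma~\ref{lem:linear}, this means that one of~$x_a \le x_b$ and~$x_b \le x_a$ holds throughout~$D$.
\end{definition}

\subsection{Product slope map}

Let~$\theta_s$ denote the slope map of~$(\simplex_s, \bs c_s)$.

\begin{definition}[\cite{PP}]
The \defn{product slope map} is~$\Theta(\om) := \big( \theta_1(\om_1), \dots, \theta_t(\om_t) \big)$.
\end{definition}

By Proposition~\ref{prop:inverse}, it is a bijection of~$\R^m$, whose inverse is given by~\eqref{eq:inverse} in each block.

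\begin{lemma}
\label{lem:cones}
Let~$C$ and~$D$ be solid cones of~$\R^m$.
\begin{enumerate}
\item[(i)] $C$ lies in a cone of the pivot fan of~$(\simplex_1 \times \dots \times \simplex_t, \bs c)$ if and only if~$\Theta$ is linear on~$C$ and~$\Theta(C)$ is sorted.
\item[(ii)] $D$ lies in a cone of the normal fan of~$\Asso(m_1) \star \dots \star \Asso(m_t)$ if and only if~$\Theta^{-1}$ is linear on~$D$ and~$D$ is sorted.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, by Lemma~\ref{lem:linear}, we must decide when the support functions of all summands are linear on the given cone.

(i) An edge of the product moves in a single factor, and has the same slope as in that factor.
So at the vertex~$\bs u$ whose component in each~$\simplex_s$ is the $i_s$-th vertex, we have
\[
\tau^\om(\bs u) = \max_{a \in T} \Theta(\om)_a
\qquad \text{where } T := \{ (s, i_s) \mid s \in [t] \text{ and } i_s \le m_s \}.
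\]
As~$\bs u \ne \bs v_{\max}$ varies, $T$ runs through all nonempty sets with at most one index in each block.
If all these functions are linear on~$C$, then the singletons~$T$ show that~$\Theta$ is linear on~$C$.
Composing with~$\Theta^{-1}$, which is linear on the solid cone~$\Theta(C)$, the pairs~$T$ show that~$\Theta(C)$ is sorted.
Conversely, assume that~$\Theta$ is linear on~$C$ and that~$\Theta(C)$ is sorted.
For any~$T$, the functions~$\Theta(\om)_a$ with~$a \in T$ are then linear and pairwise comparable on~$C$, so that their maximum is one of them.

(ii) Applying Lemma~\ref{lem:linear} to the opposite of~\eqref{eq:inverse} in each block, we see that the functions~$-\mu_{i,k}(\bs x_s)$ are all linear on~$D$ if and only if~$\Theta^{-1}$ is.
The remaining functions~$\max(x_a, x_b)$ are all linear on~$D$ if and only if~$D$ is sorted.
\end{proof}

\subsection{Pivot fan of a product of simplices}

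The two conditions of Lemma~\ref{lem:cones} correspond to each other under~$\Theta$, which is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We use Lemmas~\ref{lem:cones} and~\ref{lem:bijection}\,(i) in both directions.
If~$C$ is a maximal cone of the pivot fan, then~$\Theta$ is linear on~$C$, and~$\Theta(C)$ is a sorted solid cone on which~$\Theta^{-1}$ is linear.
Hence~$\Theta(C)$ lies in a cone of the normal fan of the shuffle.
If~$D$ is a maximal cone of the latter fan, then~$\Theta^{-1}$ is linear on~$D$, and~$\Theta^{-1}(D)$ is a solid cone on which~$\Theta$ is linear, with sorted image~$D$.
Hence~$\Theta^{-1}(D)$ lies in a cone of the pivot fan.
Lemma~\ref{lem:bijection}\,(ii) concludes.
\end{proof}

Since the normal fan of a polytope determines its face lattice, we recover the statement conjectured by V.~Pilaud and R.~Sanyal.

\begin{corollary}[\cite{PP}]
The pivot polytope of~$(\simplex_1 \times \dots \times \simplex_t, \bs c)$ and the shuffle~$\Asso(m_1) \star \dots \star \Asso(m_t)$ have isomorphic face lattices.
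\end{corollary}

\begin{remark}
The more common convention for Loday's associahedron is~$-\Asso(m)$.
As~$-[\bs e_a, \bs e_b]$ is a translate of~$[\bs e_a, \bs e_b]$, adopting it in all factors replaces the shuffle by a translate of its opposite.
The theorems then hold with~$-\theta$ and~$-\Theta$, and the corollary is unchanged.
\end{remark}

\end{document}
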